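# A Trefftz DG method for incompressible flow without a resolution condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Trefftz discontinuous Galerkin method for the Oseen and steady Navier–Stokes equations that has no more coupled unknowns than the polynomial Trefftz method for Stokes flow. For the Oseen problem it is well posed for every viscosity on general polytopal meshes. It is pressure-robust and quasi-optimal uniformly in the Péclet number, with order $k+\frac12$ when convection dominates. A variant with $O(k^{d-1})$ unknowns per simplex converges spectrally in the degree $k$. For Navier–Stokes we prove existence and convergence for arbitrarily large data. We also prove that the existing embedded Trefftz method can be unsolvable, and that it can diverge exponentially in $k$ for a smooth Stokes flow.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polytope. Given $\nu>0$, $\sigma\ge0$, $f\in L^2(\Omega)^d$ and a divergence-free field $w$, consider

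$$
Lu+\nabla p=f,\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0,\qquad L=L_w:=\sigma+w\cdot\nabla-\nu\Delta. \tag{1.1}
$$

Setting $w=u$ gives the Navier–Stokes equations.

Trefftz DG methods couple only $O(k^{d-1})$ unknowns per element, however many faces the element has. The embedded Trefftz method of Lozinski [Lo] and Lehrenfeld–Stocker [LS] achieves this by imposing a projection of the equation on each element $T$. For (1.1) with $\sigma=0$, it requires $u_h\in P_k^d$ and $p_h\in P_{k-1}$ to satisfy

$$
\operatorname{div}u_h=0,\qquad (Lu_h+\nabla p_h-f,r)_T=0\quad\text{for all } r\in P_{k-2}^d. \tag{1.2}
$$

### Previous results

Lederer, Lehrenfeld and Stocker [LLS] analysed the Stokes case. Their method has $4k+2$ unknowns per element in 2D and $3(k+1)^2$ in 3D.

Stocker, Voulis, Lehrenfeld and Lederer [I] treated the Oseen problem for fixed $k$ on simplicial meshes. They proved

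$$
\nu^{1/2}\|u-u_h\|_{1,h}\le Ch^k\big(\nu^{1/2}|u|_{k+1}+\nu^{-1/2}\|p\|_k\big)
$$

under a *resolution condition*, which requires a small element Péclet number. Their experiments deteriorate when convection dominates, and they leave that regime open. In [II] they treat Navier–Stokes under resolution and small-data assumptions. Related results for scalar equations are in [LLSV, IMPS].

Convection-robust and pressure-robust estimates are known for methods that are not of Trefftz type. Examples are divergence-free finite elements [A+] and, on polytopal meshes, a hybrid method with unknowns on every face [CD].

### New results

- **Theorem 1** settles the convection-dominated case with the number of unknowns of [LLS, I]. It needs no resolution condition, and the velocity error bound contains neither the pressure nor negative powers of $\nu$. With $6k-3$ unknowns per triangle instead of $4k+2$, it also gives convergence as $k\to\infty$.
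- **Theorem 2** gives discrete Navier–Stokes solutions on every shape-regular simplicial mesh and for all data. It proves convergence, and optimal rates at every smooth nonsingular solution.
- **Theorem 3** shows that no method imposing (1.2) can be unconditionally solvable, or convergent in $k$ for all smooth solutions.

The method keeps the lowest singular vectors of the *unprojected* operator $L$, taken modulo gradients. The central fact is that the remaining singular values are bounded below, uniformly over all relative sizes of diffusion, convection and reaction (Lemma 5). The pressure is recovered with the Poincaré integral operator. This gives pressure-robustness with the usual DG stencil and without a submesh.

The construction borrows locally solenoidal polynomials [BJK], spectral local spaces [BL], least-squares stabilisation [HFH], and the idea of stabilising modulo gradients [A+].

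We assume exact integration. As usual, uniformity in $\nu$ refers to the constants, since norms of $u$ may depend on $\nu$. We do not treat time-dependent flow or the convergence of nonlinear solvers.

## 2. The method and the main theorems

### 2.1 Setting

The mesh consists of Lipschitz polytopes $T$ of diameter $h_T\le h$. Each is star-shaped with respect to a ball $B_T$ of radius $\rho h_T$, and neighbours satisfy $h_{T'}\ge\rho h_T$. The number and size of the faces are unrestricted. For a face $F$, let $h_F$ be the largest diameter of an adjacent element.

Unmarked norms are $L^2$ norms, and derivatives are taken elementwise. Jumps and averages are written $[\cdot]$ and $\{\cdot\}$; on $\partial\Omega$ both equal the trace. We have the trace inequality

$$
h_T\|v\|_{\partial T}^2\le C(\rho)\big(\|v\|_T^2+h_T^2\|\nabla v\|_T^2\big). \tag{2.1}
$$

Let $\Lambda\ge1$ satisfy $h_T\|\nabla q\|_T\le\Lambda\|q\|_T$ for all $q\in P_k$ and all $T$. One can take $\Lambda=C(k,\rho)$ in general and $\Lambda=C(\rho)k^2$ on simplices.

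We assume that $w$ is elementwise $W^{1,\infty}$ and divergence-free in $\Omega$ in the sense of distributions. Set

$$
\gamma_T=\sigma+\frac{\|w\|_{\infty,T}}{h_T}+\frac{\nu}{h_T^2},\qquad \mu_T=h_T\gamma_T,
$$

and let $M$ satisfy $\|\nabla w\|_{\infty,T}\le M\gamma_T$ for all $T$. The number $M$ need not be small. It is bounded independently of $\nu$ and $h$ in each of these cases:

- $w$ is any piecewise polynomial of bounded degree;
- $w$ is a fixed Lipschitz field and $\sigma>0$ is fixed;
- $w$ is a fixed Lipschitz field without zeros in $\overline\Omega$.

Let $V_k$, $k\ge1$, be the space of divergence-free polynomial fields of degree at most $k$. Let $V_h$ be the corresponding broken space. Put

$$
N_k=\dim V_k-\dim\operatorname{curl}V_{k-2}=\begin{cases}4k+1,&d=2,\\ 3(k+1)^2-1,&d=3.\end{cases}
$$

Here $\operatorname{curl}V_{k-2}$ equals $P_{k-3}$ in 2D and $V_{k-3}$ in 3D, and spaces of negative degree are zero.

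A *pair* $V=(v,q)$ consists of an elementwise divergence-free $H^2$ field and an elementwise $H^1$ function. It is *conforming* if $v\in (H^2(\Omega)\cap H^1_0(\Omega))^d$ and $q\in H^1(\Omega)$.

### 2.2 The DG form

On a face of $T$ with outer normal $n$ and neighbour $T'$, define

$$
\delta_TV=\frac{\mu_{T'}(v_T-v_{T'})\cdot n-(q_T-q_{T'})}{\mu_T+\mu_{T'}}.
$$

On boundary faces set $\delta_TV=v\cdot n$ and $v_{T'}=0$. Write $w_n^\pm=\max(\pm w\cdot n,0)$. For pairs $U=(u,p)$ and $V=(v,q)$ let

$$
\begin{aligned}
a(u,v)&=\nu(\nabla u,\nabla v)+\nu\sum_F\Big((\{\partial_nv\},[u])_F-(\{\partial_nu\},[v])_F+h_F^{-1}([u],[v])_F\Big),\\
c(u,v)&=(w\cdot\nabla u,v)+\sum_T\big(w_n^-(u_T-u_{T'}),v_T\big)_{\partial T},\\
b(U,V)&=(\nabla p,v)+\sum_T(\delta_TU,\ \mu_Tv\cdot n-q)_{\partial T},\\
\mathcal B(U,V)&=\sigma(u,v)+a(u,v)+c(u,v)+b(U,V).
\end{aligned}
$$

### 2.3 The Trefftz space

Fix a smooth bump function. Let $\theta_T\in C_c^\infty(B_T)$ be its scaled translate with integral one. The averaged Poincaré operator on $T$ is

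$$
\mathcal Pg(x)=\int\theta_T(y)\int_0^1g\big(y+t(x-y)\big)\cdot(x-y)\,dt\,dy.
$$

It satisfies

$$
\|\mathcal Pg\|_T+h_T\|\nabla\mathcal Pg\|_T\le C(\rho)h_T\|g\|_T,\qquad \mathcal P\nabla\phi=\phi-\int\theta_T\phi. \tag{2.2}
$$

The identity is the fundamental theorem of calculus. For the bound, Costabel and McIntosh [CM, §3] show that $\mathcal P:L^2\to H^1$ is bounded on bounded domains star-shaped with respect to $B_T$. Apply this to the zero extension of $g$ on the concentric ball of radius $h_T$, and scale.

Thus $\mathcal Q=I-\nabla\mathcal P$ is bounded on $L^2(T)^d$, and its kernel is $\nabla H^1(T)$. Define the residual operator $R=\mathcal QL$.

On each $T$ take a singular value decomposition of $R|_{V_k}$. This is an $L^2(T)$-orthonormal basis $(\phi_i)$ of $V_k$ with

$$
(R\phi_i,R\phi_j)_T=s_i^2\delta_{ij},\qquad 0\le s_1\le s_2\le\cdots.
$$

Write $v_i=(v,\phi_i)_T$. Fix $N\ge N_k$, with the convention $s_{N+1}=\infty$ if $N\ge\dim V_k$. Define

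$$
s_T=\min(s_{N+1},\gamma_T),\qquad X_T=\operatorname{span}\{\phi_i:s_i<s_T\},\qquad u^f|_T=\sum_{s_i>0}\frac{(\mathcal Qf,R\phi_i)_T}{s_i^2}\phi_i,
$$

$$
\mathbb T_h=\{(v,\chi-\mathcal PLv):v|_T\in X_T,\ \chi|_T\in\mathbb R\},\qquad S(u,v)=\sum_T\sum_{s_i<s_T}\frac{\gamma_Ts_i^2}{s_T^2-s_i^2}\,u_iv_i.
$$

**The method.** Find $U_h=(u_h,p_h)\in\big(u^f,\mathcal P(f-Lu^f)\big)+\mathbb T_h$ such that

$$
\mathcal B(U_h,V)+S(u_h-u^f,v)=(f,v)\qquad\text{for all }V=(v,q)\in\mathbb T_h. \tag{2.3}
$$

There are at most $N+1$ coupled unknowns per element, and only face neighbours are coupled. For Stokes flow and $N=N_k$, the space $X_T$ is the classical Trefftz velocity space and $S=0$. Equation (5.2) below is an equivalent form without small denominators.

### 2.4 Results

Let $\|v\|_{1,h}^2=\|\nabla v\|^2+\sum_Fh_F^{-1}\|[v]\|_F^2$ and

$$
\begin{aligned}
\|V\|_{\rm dg}^2&=\sigma\|v\|^2+\nu\|v\|_{1,h}^2+\tfrac12\sum_F\big\||w\cdot n|^{1/2}[v]\big\|_F^2+\sum_T\mu_T\|\delta_TV\|_{\partial T}^2+\|\gamma^{-1/2}Rv\|^2,\\
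|v|_*^2&=\sum_T\Big(\gamma_T\|v\|_T^2+\gamma_Th_T^2\|\nabla v\|_T^2+\nu h_T^2\|\nabla^2v\|_T^2\Big).
\end{aligned}
$$

Let $N_k^\circ$ be the largest codimension of $V_k\cap H_0^1(T)^d$ in $V_k$ over all elements. On simplices $N_k^\circ=O(k^{d-1})$. On triangles $N_k^\circ=6k-4$ for $k\ge3$, because the stream functions of this subspace are the multiples of the squared cubic bubble.

**Theorem 1 (Oseen).** *Problem (2.3) has a unique solution, up to a constant in the pressure. Replacing $f$ by $f+\nabla\phi$, with $\phi\in H^1(\Omega)$, replaces $U_h$ by $(u_h,p_h+\phi)$. If the solution $U=(u,p)$ of (1.1) lies in $H^2\times H^1$, then*

$$
\|U-U_h\|_{\rm dg}\le K\inf_{z\in V_h}|u-z|_*, \tag{2.4}
$$

*where $K\ge1$ satisfies the following bounds.*

*(a) For every $N\ge N_k$, $K$ depends only on $k$, $\rho$ and $M$.*

*(b) If also $N\ge N_k^\circ$, then $K\le C(\rho)(1+M^\circ)\Lambda^4$, where $M^\circ=\max_T\|\nabla w\|_{\infty,T}/(\sigma+\nu h_T^{-2})$.*

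*With $\Gamma=\max_T\gamma_Th_T^2$, the pressure satisfies*

$$
\|p-p_h\|_{L^2/\mathbb R}\le C(\rho,\Omega)\Lambda\Big((\sigma+\Gamma)^{1/2}K\inf_{z\in V_h}|u-z|_*+\|w\|_\infty\|u-u_h\|\Big). \tag{2.5}
$$

Let $I_hu$ be the elementwise averaged Taylor polynomial of degree $k$ [BS, Ch. 4]. It is divergence-free, since averaged Taylor polynomials commute with derivatives. The Bramble–Hilbert lemma gives

$$
|u-I_hu|_*^2\le C(k,\rho)\sum_T\big(\nu+\|w\|_{\infty,T}h_T+\sigma h_T^2\big)h_T^{2k}|u|_{k+1,T}^2. \tag{2.6}
$$

So for fixed $w$, fixed $\sigma>0$ and all $\nu\le h$, both $L^2$ errors are at most $Ch^{k+1/2}|u|_{k+1}$.

On a fixed simplicial mesh, part (b) gives $K\le Ck^8$, uniformly in $\nu$ if $\sigma>0$. We have not optimised this exponent. Approximating a local stream function or vector potential of $u$ by polynomials then gives superalgebraic convergence in $k$ for smooth $u$, and exponential convergence for analytic $u$.

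For Navier–Stokes we use conforming simplicial meshes and $N=N_k$. Section 5 defines an elementwise postprocessing $\mathcal WU_h\in W_h:=V_h\cap H_0(\operatorname{div};\Omega)$. A *discrete Navier–Stokes solution* consists of a field $w\in W_h$ and the corresponding solution $U_h$ of (2.3), such that $w=\mathcal WU_h$.

Let $\mathbf V$ be the divergence-free subspace of $H_0^1(\Omega)^d$, and put $\sigma_*=\sigma+\nu(\operatorname{diam}\Omega)^{-2}$.

**Theorem 2 (Navier–Stokes).** *There are constants $C,c_0>0$, depending only on $k,\rho,\Omega$, with the following properties.*

*(a) For every mesh and all $\nu,\sigma,f$ there is a discrete solution. Every discrete solution satisfies $\|U_h\|_{\rm dg}\le C\sigma_*^{-1/2}\inf_{\phi\in H^1}\|f-\nabla\phi\|$.*

*(b) For fixed data, every sequence of discrete solutions with $h\to0$ has a subsequence whose velocities converge in $\|\cdot\|_{1,h}$ to a weak solution.*

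*Now let $U=(u,p)$ be a solution with $u\in H^{k+1}\cap W^{1,\infty}$ and $p\in H^1$. Put $G=\|\nabla u\|_\infty$ and*

$$
\mathcal E_h^2=\sum_T\big(\nu+\|u\|_{\infty,T}h_T+(\sigma+G)h_T^2\big)h_T^{2k}|u|_{k+1,T}^2.
$$

*(c) If $G\le c_0\sigma_*$, every discrete solution on every mesh satisfies $\|U-U_h\|_{\rm dg}\le C\mathcal E_h$. In particular this holds for all $\nu$ when $\sigma\ge G/c_0$.*

*(d) Suppose instead that $u$ is nonsingular, meaning that $v\mapsto L_uv+v\cdot\nabla u$ is injective from $\mathbf V$ to $\mathbf V'$. Then for all small $h$ there is a discrete solution with $\|U-U_h\|_{\rm dg}\le C'\mathcal E_h$. Here $C'$ may also depend on $u,\nu,\sigma$.*

**Theorem 3 (failure of the projected constraint).** *Let $d=2$ and $\sigma=0$.*

*(a) Let $T$ be an equilateral triangle, $k=3$ and $\nu>0$. There are $w\in V_4$ and $f\in P_1^2$ for which (1.2) has no solution.*

*(b) Let $w=0$, $\nu=1$, and let $T$ be any triangle with $\overline T\subset\Omega$. There is a Stokes solution $(u,p)$ in $C_c^\infty(\Omega)$, analytic near $\overline T$, with the following property. Every sequence $(u_k,p_k)$ satisfying (1.2) in degree $k$, with $f=-\Delta u+\nabla p$, has*

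$$
\limsup_{k\to\infty}\|u_k\|_T^{1/k}>1.
$$

Theorem 3 applies to the methods of [LLS, I] for every choice of penalties and fluxes.

## 3. The uniform spectral gap

**Lemma 4.** *Let $\sigma,\nu\ge0$, let $w$ be continuous on a ball $B$, and suppose $(\sigma,w,\nu)\ne0$. Then the space*

$$
\mathcal S=\{v\in V_k:\operatorname{curl}Lv=0\text{ in }\mathcal D'(B)\}
$$

*has dimension at most $N_k$. Equality holds for the Stokes operator.*

*Proof.* Choose a point $x_0\in B$ and a nonzero homogeneous operator $A$ of order $m$ as follows.

- If $\nu>0$, take $A=-\nu\Delta$ and $m=2$.
- If $\nu=0$ and $w\not\equiv0$, take $x_0$ with $w(x_0)\ne0$, $A=w(x_0)\cdot\nabla$ and $m=1$.
- Otherwise take $A=\sigma$ and $m=0$.

We pass to lowest-order Taylor terms, as in [dBR]. Let $0\ne v\in\mathcal S$ have lowest homogeneous term $v^\circ$ at $x_0$, of degree $j$. Then $v^\circ\in V_k$, and

$$
\varepsilon^{m-j}(Lv)(x_0+\varepsilon y)\to Av^\circ(y)\qquad(\varepsilon\to0)
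$$

locally uniformly. Hence $\operatorname{curl}Av^\circ=0$.

Let $\mathcal S_j\subset\mathcal S$ consist of the fields vanishing to order at least $j$ at $x_0$. Taking the term of degree $j$ embeds $\mathcal S_j/\mathcal S_{j+1}$ into the degree-$j$ homogeneous part of $\ker(\operatorname{curl}A|_{V_k})$. Summing over $j$ gives $\dim\mathcal S\le\dim\ker(\operatorname{curl}A|_{V_k})$.

The operator $A$ maps $P_{l+m}$ onto $P_l$. Indeed, its adjoint for the inner product $\langle q,r\rangle=(q(\partial)r)(0)$ is multiplication by a nonzero polynomial, which is injective. The space $V_l$ consists of the curls of polynomial potentials of degree at most $l+1$, so $AV_k=V_{k-m}$. Therefore

$$
\dim\ker(\operatorname{curl}A|_{V_k})=\dim V_k-\dim\operatorname{curl}V_{k-m}\le N_k.
$$

For Stokes, $L=A$ and $m=2$, so equality holds. ∎

**Lemma 5.** *Let $\kappa=\min_Ts_T/\gamma_T$.*

*(a) If $N\ge N_k$, then $\kappa\ge\kappa_0(k,\rho,M)>0$.*

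*(b) If $N\ge N_k^\circ$, then $\kappa^{-1}\le C\Lambda(1+M^\circ)$ with an absolute constant $C$.*

By the equality case of Lemma 4, the threshold $N_k$ in (a) is sharp.

*Proof.* (a) We may assume $N_k<\dim V_k$. Rescale $x$ and divide $L$ by $\gamma_T$. Then $h_T=\gamma_T=1$ and $\|\nabla w\|_{\infty,T}\le M$.

Let $|w|$ attain its maximum over $\overline T$ at $x^*$. Put $t=1/(2M+2)$ and $B=x^*+t(B_T-x^*)$. By star-shapedness, $B$ and the open segments joining it to $x^*$ lie in $T$. Hence $|w|\ge\|w\|_{\infty,T}-\frac12$ on $B$.

After a translation, $B$ is a fixed ball of radius $t\rho$, and the coefficients belong to

$$
\mathcal C=\Big\{(\sigma,\nu,w):\ \sigma,\nu\ge0,\quad \tfrac12\le\sigma+\nu+\|w\|_{\infty,B}\le1,\quad \operatorname{Lip}(w|_B)\le M\Big\}.
$$

By Arzelà–Ascoli, $\mathcal C$ is compact in $\mathbb R^2\times C(\overline B)^d$. Consider the $(N_k+1)$-st smallest singular value of

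$$
L:\big(V_k,\|\cdot\|_B\big)\to L^2(B)^d/\nabla H^1(B).
$$

It is continuous on $\mathcal C$ and positive by Lemma 4. So it has a positive minimum depending only on $k,\rho,M$.

For $v\in V_k$ we have $\|Rv\|_T\ge\operatorname{dist}_{L^2(B)}(Lv,\nabla H^1(B))$ and $\|v\|_T\le C(k,\rho,M)\|v\|_B$. The min–max principle now bounds $s_{N_k+1}$ from below.

(b) Let $v\in V_k\cap H_0^1(T)^d$. This field is orthogonal to gradients, so

$$
(Rv,v)_T=\sigma\|v\|_T^2+\nu\|\nabla v\|_T^2.
$$

Also $\|v\|_T\le h_T\|\partial_ev\|_T$ for every unit vector $e$. These facts give

$$
(\sigma+\nu h_T^{-2})\|v\|_T\le\|Rv\|_T,\qquad \nu h_T^{-1}\|\nabla v\|_T\le\|Rv\|_T. \tag{3.1}
$$

Put $w_0=w(x^*)$ and $\xi=w_0\cdot\nabla v$. The zero extension of $\xi$ is divergence-free in $\mathbb R^d$, so $\xi$ is also orthogonal to gradients. Thus

$$
\|\xi\|_T^2=\big(Rv-\sigma v+\nu\Delta v-(w-w_0)\cdot\nabla v,\ \xi\big)_T.
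$$

Use $|w-w_0|\le2h_T\|\nabla w\|_{\infty,T}$, the inverse inequality and (3.1). This gives

$$
|w_0|h_T^{-1}\|v\|_T\le\|\xi\|_T\le C\Lambda(1+M^\circ)\|Rv\|_T.
$$

Hence $\gamma_T\|v\|_T\le C\Lambda(1+M^\circ)\|Rv\|_T$ on a subspace of codimension at most $N$. The min–max principle finishes the proof. ∎

## 4. Proof of Theorem 1

In this section $C$ depends only on $\rho$, and in §4.4 also on $\Omega$.

### 4.1 Coercivity and consistency

From the definition of $\delta_T$, the flux $p+\mu_T\delta_TU$ has the same value on both sides of a face. The flux $v\cdot n-\delta_TV$ has opposite values on the two sides and vanishes on $\partial\Omega$. Their product therefore integrates to zero when summed over all element boundaries. Since $(\nabla p,v)_T=(p,v\cdot n)_{\partial T}$, we obtain

$$
b(U,V)=\sum_T\Big((p,\delta_TV)_{\partial T}-(q,\delta_TU)_{\partial T}+\mu_T(\delta_TU,\delta_TV)_{\partial T}\Big). \tag{4.1}
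$$

Integration by parts gives

$$
c(u,v)=-(u,w\cdot\nabla v)+\sum_T(w_n^+u_T,\ v_T-v_{T'})_{\partial T}. \tag{4.2}
$$

These identities show that $\mathcal B(V,V)=\|V\|_{\rm dg}^2-\|\gamma^{-1/2}Rv\|^2$. Since $s_T\le\gamma_T$, the weights in $S$ are at least $s_i^2/\gamma_T$. Hence

$$
\mathcal B(V,V)+S(v,v)\ge\|V\|_{\rm dg}^2\qquad(V\in\mathbb T_h). \tag{4.3}
$$

The right side vanishes only on multiples of $(0,1)$. By the definition of $b$ and (4.1), that pair lies in both kernels of $\mathcal B$. This proves unique solvability.

A conforming pair $Y=(y,r)$ has no jumps and satisfies $\delta_TY=0$. So

$$
\mathcal B(Y,V)=(Ly+\nabla r,v)\qquad\text{for all pairs }V. \tag{4.4}
$$

Adding $\nabla\phi$ to $f$ leaves $u^f$ unchanged and, by (2.2), shifts the trial space by $(0,\phi)$. Pressure-robustness follows from (4.4).

### 4.2 Continuity

For a pair $H=(\eta,\pi)$ put $\|H\|_*^2=|\eta|_*^2+\sum_T\mu_T^{-1}\|\pi\|_{\partial T}^2$. The definition of $\gamma$ and (2.1) give

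$$
\|\gamma^{-1/2}L\eta\|^2+\sum_T\Big(\mu_T\|\eta\|_{\partial T}^2+\nu h_T\|\nabla\eta\|_{\partial T}^2\Big)\le C|\eta|_*^2. \tag{4.5}
$$

On an interior face,

$$
\mu_T(\delta_TH)^2+\mu_{T'}(\delta_{T'}H)^2=\frac{\mu_T\mu_{T'}([\eta]\cdot n)^2+[\pi]^2}{\mu_T+\mu_{T'}}.
$$

This is at most twice the sum of $\mu|\eta|^2+\mu^{-1}\pi^2$ over the two sides. Consequently $\|H\|_{\rm dg}\le C\|H\|_*$.

Let $V=(v,q)\in\mathbb T_h$. Then $w\cdot\nabla v+\nabla q=Rv-\sigma v+\nu\Delta v$. By (4.1),

$$
b(H,V)=2\sum_T\mu_T(\delta_TH,\delta_TV)_{\partial T}-b(V,H).
$$

Insert the definition of $b(V,H)$ and use (4.2) to obtain

$$
\begin{aligned}
\mathcal B(H,V)={}&(\eta,\ 2\sigma v-\nu\Delta v-Rv)+a(\eta,v)+\sum_T(w_n^+\eta_T,\ v_T-v_{T'})_{\partial T}\\
&+\sum_T\big(2\mu_T\delta_TH-\mu_T\eta\cdot n+\pi,\ \delta_TV\big)_{\partial T}.
\end{aligned}
$$

The convective derivative of $v$ now appears only through $Rv$, which the DG norm controls. Apply Cauchy–Schwarz and (4.5), together with $|w|\le\mu_T$ and

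$$
h_T\|\Delta v\|_T+h_T^{1/2}\|\nabla v\|_{\partial T}\le C\Lambda\|\nabla v\|_T.
$$

The result is

$$
|\mathcal B(H,V)|\le C\Lambda\|H\|_*\|V\|_{\rm dg}\qquad(V\in\mathbb T_h). \tag{4.6}
$$

### 4.3 A comparison inequality

**Lemma 6.** *Let $U_h$ solve (2.3). Let $Y=(y,r)$ be any conforming pair, and put $g=f-Ly-\nabla r$. For every $z\in V_h$,*

$$
\|Y-U_h\|_{\rm dg}^2\le4(g,u_h-y)+C\Lambda^6\kappa^{-2}\Big(|y-z|_*^2+\|\gamma^{-1/2}g\|^2\Big). \tag{4.7}
$$

*Proof.* Put $\Xi=|y-z|_*+\|\gamma^{-1/2}g\|$ and

$$
\xi=\mathcal Q(f-Lz)=\mathcal Q\big(L(y-z)+g\big).
$$

By (4.5), $\|\gamma^{-1/2}\xi\|\le C\Xi$. For $s_i>0$ let $\xi_i=(\xi,R\phi_i/s_i)_T$. Then $u_i^f-z_i=\xi_i/s_i$, and Bessel's inequality gives $\sum_i\xi_i^2\le\|\xi\|_T^2$.

Correct $z$ in the modes with large singular values:

$$
z'|_T=z|_T+\sum_{s_i\ge s_T/2}\frac{\xi_i}{s_i}\phi_i,\qquad \eta=y-z'.
$$

Then $\|z'-z\|_T\le2\|\xi\|_T/(\kappa\gamma_T)$. The inverse inequality gives $|\eta|_*\le C\Lambda^2\kappa^{-1}\Xi$. The field $u^f-z'$ contains only modes with $s_i<s_T/2$, so

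$$
S(u^f-z',u^f-z')=\sum_T\sum_{0<s_i<s_T/2}\frac{\gamma_T\xi_i^2}{s_T^2-s_i^2}\le C\kappa^{-2}\Xi^2. \tag{4.8}
$$

Let $Z=(z',\mathcal P(f-Lz')+\bar r)$, where $\bar r|_T=\int\theta_Tr$. By (2.2),

$$
H:=Y-Z=\big(\eta,-\mathcal P(L\eta+g)\big).
$$

By (2.1) and (2.2), $\mu_T^{-1}\|\mathcal P\psi\|_{\partial T}^2\le C\gamma_T^{-1}\|\psi\|_T^2$ for all $\psi\in L^2(T)^d$. Hence $\|H\|_*\le C\Lambda^2\kappa^{-1}\Xi$.

The pair $E=U_h-Z$ lies in $\mathbb T_h$, because $u_h$ and $z'$ both agree with $u^f$ in the modes with $s_i\ge s_T$. Its velocity is $e=u_h-z'$. Put $X^2=\mathcal B(E,E)+S(e,e)$. By (2.3), (4.4), (4.6) and (4.8),

$$
X^2=(g,e)+\mathcal B(H,E)+S(u^f-z',e)\le(g,e)+C\Lambda^3\kappa^{-1}\Xi X.
$$

By (4.3) and Young's inequality,

$$
\|E\|_{\rm dg}^2\le X^2\le2(g,e)+C\Lambda^6\kappa^{-2}\Xi^2.
$$

Finally, $\|Y-U_h\|_{\rm dg}^2\le2\|E\|_{\rm dg}^2+C\|H\|_*^2$ and $(g,e)\le(g,u_h-y)+\Xi|\eta|_*$. This proves (4.7). ∎

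Taking $Y=U$ gives $g=0$, and hence (2.4) with $K=C\Lambda^3/\kappa$. Lemma 5 gives parts (a) and (b).

### 4.4 The pressure

Write $(e,\pi)=U-U_h$, normalised so that $\int_\Omega\pi=0$. Abbreviate $\delta_T=\delta_T(U-U_h)$. Choose $v\in H_0^1(\Omega)^d$ with $\operatorname{div}v=\pi$ and $\|v\|_{H^1}\le C\|\pi\|$. Its elementwise mean $v_0$ satisfies

$$
\|v-v_0\|_T+h_T^{1/2}\|v-v_0\|_{\partial T}\le Ch_T\|\nabla v\|_T.
$$

Constants are gradients, so $Rv_0=0$. Hence $V_0=(v_0,q_0)$ with $q_0=-\sigma\mathcal Pv_0$ lies in $\mathbb T_h$, and $S(\cdot,v_0)=0$. It follows that $\mathcal B(U-U_h,V_0)=0$.

Integrate $(\pi,\operatorname{div}(v-v_0))$ by parts, and use that $\pi+\mu_T\delta_T$ is single-valued. This gives

$$
\|\pi\|^2=-(\nabla\pi,v-v_0)-\sum_T\big(\delta_T,\ \mu_T(v-v_0)\cdot n+q_0\big)_{\partial T}+\sigma(e,v_0)+a(e,v_0)+c(e,v_0).
$$

Here $\nabla\pi=-\nabla\mathcal PLe$ and $\mu_T^{-1}\|q_0\|_{\partial T}^2\le C\sigma\|v_0\|_T^2$. Using (4.2) for the last term, we obtain

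$$
\|\pi\|^2\le C(\sigma+\Gamma)\|U-U_h\|_{\rm dg}^2+C\sum_T\Big(\nu^2h_T^2\|\nabla^2e\|_T^2+\|w\|_{\infty,T}^2\big(\|e\|_T^2+h_T^2\|\nabla e\|_T^2\big)\Big).
$$

Split $e=(u-z)+(z-u_h)$ and apply the inverse inequality to $z-u_h$. Since $\nu\le\Gamma$ and $\|w\|_{\infty,T}^2\le\Gamma\gamma_T$, the sum is at most

$$
C\Lambda^2\big(\Gamma|u-z|_*^2+\Gamma\nu\|\nabla e\|^2+\|w\|_\infty^2\|e\|^2\big).
$$

This proves (2.5) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Preliminaries

**Postprocessing.** As in [CKS], we convect with an exactly divergence-free field. Testing (2.3) with $(0,1_T)$ gives $\int_{\partial T}\delta_TU_h=0$. On a simplex, the normal traces of $V_k$ are exactly the facewise polynomials of degree at most $k$ with total integral zero [BBF, Ch. 2].

Let $\ell_T\in V_k$ be the field of least $L^2(T)$ norm whose normal trace is the facewise $L^2$ projection of $\delta_TU_h$ onto $P_k$. Define

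$$
\mathcal WU_h|_T=u_h-\ell_T.
$$

The flux property in §4.1 shows that $\mathcal WU_h\in W_h$. Scaling gives $\|\ell_T\|_T^2\le Ch_T\|\delta_TU_h\|_{\partial T}^2$.

We have $\gamma_T\ge\max(\sigma_*,\nu h^{-2})$ and the broken Poincaré inequality $\|v\|\le C\|v\|_{1,h}$ [Br]. So every conforming pair $Y=(y,r)$ satisfies

$$
\sigma_*^{1/2}\big(\|y-u_h\|+\|y-\mathcal WU_h\|\big)+\nu^{1/2}h^{-1}\|\mathcal WU_h-u_h\|\le C\|Y-U_h\|_{\rm dg}. \tag{5.1}
$$

**Continuity in $w$.** The space $X_T$ may jump as $w$ varies, but the solution does not. On each element let $\Phi=(s_T^2I-R^*R)_+$ be the positive part of this symmetric operator on $V_k$. Let $Jv=(v,-\mathcal PLv)$.

Seek $u_h\in V_h$ and a piecewise constant $\chi_h$ such that $U_h=(u_h,\mathcal P(f-Lu_h)+\chi_h)$ satisfies

$$
\mathcal B(U_h,J\Phi v)-(f,\Phi v)+\big(\gamma(Ru_h-\mathcal Qf),Rv\big)=0,\qquad \mathcal B\big(U_h,(0,\chi)\big)=0 \tag{5.2}
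$$

for all $v\in V_h$ and all piecewise constant $\chi$.

Take $v=\phi_i$. If $s_i\ge s_T$, the first equation says $(u_h)_i=u_i^f$. If $s_i<s_T$, it is (2.3) multiplied by $s_T^2-s_i^2$. So (5.2) is equivalent to (2.3).

Modulo constant pressures, (5.2) is therefore an invertible square system. Its coefficients depend continuously on $(w,f)\in L^\infty\times L^2$. Hence so does $\mathcal WU_h$.

**Three standard facts.** Let $\mathcal V$ be the space of divergence-free $C_c^\infty(\Omega)$ fields, which is dense in $\mathbf V$.

1. A sequence $v_h\in V_h$ that is bounded in $\|\cdot\|_{1,h}$, with $h\to0$, has a subsequence converging in $L^2$ to a limit in $H_0^1(\Omega)^d$ [DE, §6].
2. If $\|w\|_{\infty,T}\le Ch_T^{-d/2}$, then $|\varphi-I_h\varphi|_*\to0$ for each $\varphi\in\mathcal V$. This follows from (2.6). Also $\|\gamma^{-1/2}g\|\le h\nu^{-1/2}\|g\|$.
3. (Minty's argument.) Let $u,v\in\mathbf V$ and $F\in\mathbf V'$. If $\langle F-L_u\varphi,v-\varphi\rangle\ge0$ for all $\varphi\in\mathcal V$, then $L_uv=F$ in $\mathbf V'$. Indeed, by density one may take $\varphi=v-t\psi$ with $\psi\in\mathbf V$. Divide by $t$ and let $t\to0^\pm$.

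### 5.2 Existence and convergence

For $w\in W_h$ the inverse inequality allows $M=C(k,\rho)$, whatever the size of $w$. So the constant in (4.7) is independent of $w$. Taking $Y=(0,\phi)$ and $z=0$, and using (5.1), gives

$$
\|U_h\|_{\rm dg}\le C\sigma_*^{-1/2}\|f-\nabla\phi\|\qquad\text{for all }w\in W_h.
$$

By (5.1), the continuous map $w\mapsto\mathcal WU_h$ sends all of $W_h$ into a fixed ball. Brouwer's theorem proves (a).

For (b), Fact 1 and (5.1) give a subsequence along which $u_h$ and $w$ converge in $L^2$ to the same limit $u\in\mathbf V$. Apply (4.7) with $Y=(\varphi,0)$, $\varphi\in\mathcal V$, and $z=I_h\varphi$. Then $g=f-L_w\varphi\to f-L_u\varphi$ in $L^2$. By Fact 2,

$$
0\le\limsup_{h\to0}\ \nu\|\varphi-u_h\|_{1,h}^2\le4\langle f-L_u\varphi,u-\varphi\rangle.
$$

By Fact 3, $u$ is a weak solution. Letting $\varphi\to u$ in $\mathbf V$ gives $\|u-u_h\|_{1,h}\to0$.

### 5.3 Error estimates

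For $t\in[0,1]$ and $w\in W_h$, let $U_h$ solve (2.3) with the convection field and force

$$
w^t=tw+(1-t)u,\qquad f^t=f+(1-t)(u-w)\cdot\nabla u.
$$

Put $\mathcal F_t(w)=\mathcal WU_h$. This map is continuous in $(t,w)$. The map $\mathcal F_0$ is affine, and the fixed points of $\mathcal F_1$ are the discrete solutions. For every $t$, the residual of the exact solution is

$$
f^t-L_{w^t}u-\nabla p=(u-w)\cdot\nabla u. \tag{5.3}
$$

The inverse inequality applied to $tw$ gives

$$
\|\nabla w^t\|_{\infty,T}\le Ch_T^{-1}\big(\|w^t\|_{\infty,T}+\|u\|_\infty\big)+G.
$$

So $M$ is bounded independently of $t$, $w$ and $h$. For $t<1$ the constants below may depend on $u$ and $\nu$. For $t=1$ they depend only on $k,\rho,\Omega$.

Let $\alpha_T=\|u-I_hu\|_T+h_T\|\nabla(u-I_hu)\|_T$. Then $\alpha_T\le CGh_T^{1+d/2}$ and $G\sum_T\alpha_T^2\le C\mathcal E_h^2$. Moreover,

$$
\|w^t\|_{\infty,T}\le C\big(\|u\|_{\infty,T}+h_T^{-d/2}\|u-w\|_T\big).
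$$

Therefore

$$
|u-I_hu|_*^2\le C\mathcal E_h^2+C\sum_Th_T^{-1-d/2}\|u-w\|_T\,\alpha_T^2\le C\big(\mathcal E_h^2+G^{1/2}\mathcal E_h\|u-w\|\big). \tag{5.4}
$$

Suppose $w=\mathcal F_t(w)$, and put $\epsilon=\|U-U_h\|_{\rm dg}$. By (4.7), (5.3) and (5.4),

$$
\epsilon^2\le4G\|u-w\|\,\|u-u_h\|+C\mathcal E_h^2+C\big(G+G^2/\sigma_*\big)\|u-w\|^2. \tag{5.5}
$$

With (5.1) this gives $\epsilon^2\le C\mathcal E_h^2+C(G/\sigma_*+G^2/\sigma_*^2)\epsilon^2$. Taking $t=1$ proves (c).

Now let $u$ be nonsingular.

**Claim.** *There are $r_0,h_0,C'>0$ such that every fixed point of $\mathcal F_t$ with $h\le h_0$ and $t\|u-w\|\le r_0$ satisfies $\epsilon\le C'\mathcal E_h$.*

Suppose not. Then there is a sequence of fixed points with $h\to0$, $w^t\to u$ in $L^2$, $\epsilon>0$ and $\mathcal E_h/\epsilon\to0$.

Since $\nu^{1/2}\|u-I_hu\|_{1,h}\le C\mathcal E_h$, Fact 1 applies to $(u_h-I_hu)/\epsilon$. Together with (5.1), it shows that along a subsequence both $(u_h-u)/\epsilon$ and $(w-u)/\epsilon$ converge in $L^2$ to some $v\in\mathbf V$. Dividing (5.5) by $\epsilon^2$ shows that $v\ne0$.

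For $\varphi\in\mathcal V$, apply (4.7) with $Y=(y,p)$, $y=u+\epsilon\varphi$ and $z=I_hy$. By (5.3),

$$
g/\epsilon\to-v\cdot\nabla u-L_u\varphi\quad\text{in }L^2.
$$

By (5.4) and Fact 2, $|y-z|_*/\epsilon\to0$ and $\|\gamma^{-1/2}g\|/\epsilon\to0$. Dividing (4.7) by $\epsilon^2$ and passing to the limit gives

$$
\langle-v\cdot\nabla u-L_u\varphi,\ v-\varphi\rangle\ge0.
$$

By Fact 3, $L_uv+v\cdot\nabla u=0$ in $\mathbf V'$. This contradicts nonsingularity and proves the claim.

Next we show that the linear part of $I-\mathcal F_0$ is injective for small $h$. Otherwise, along a sequence $h\to0$ there are nonzero $w=\mathcal WU_h$, where $U_h$ solves (2.3) with convection field $u$ and force $-w\cdot\nabla u$. By (5.1) we may normalise $\|U_h\|_{\rm dg}=1$. Along a subsequence, $u_h$ and $w$ converge in $L^2$ to some $v\in\mathbf V$. Inequality (4.7) with $Y=0$ gives $v\ne0$. With $Y=(\varphi,0)$ it gives $L_uv+v\cdot\nabla u=0$ as above, which is again a contradiction.

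Thus $\mathcal F_0$ has exactly one fixed point. Let $\mathcal O=\{w\in W_h:\|w-u\|<r_0\}$. For small $h$, the claim and (5.1) show that this fixed point lies in $\mathcal O$, and that no $\mathcal F_t$ has a fixed point on $\partial\mathcal O$. Homotopy invariance of the Brouwer degree gives

$$
\deg(I-\mathcal F_1,\mathcal O,0)=\deg(I-\mathcal F_0,\mathcal O,0)=\pm1.
$$

So $\mathcal F_1$ has a fixed point in $\mathcal O$, and the claim proves (d). ∎

## 6. Proof of Theorem 3

We use coordinates $(x,y)$ and write $\nabla^\perp=(\partial_y,-\partial_x)$, so that $\operatorname{curl}\nabla^\perp=-\Delta$.

### 6.1 Unsolvability

Centre $T$ at the origin and take $f=r=(-y,x)$. By symmetry, every affine field $g$ satisfies $(g,r)_T=c_1\operatorname{curl}g$, where $c_1=\int_Tx^2$.

Suppose (1.2) holds, and write $u_h=\nabla^\perp\psi$ with $\psi\in P_4$. Then

$$
(-\nu\Delta u_h+\nabla p_h,r)_T=c_1\nu\Delta^2\psi.
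$$

A direct calculation gives $(w\cdot\nabla u_h)\cdot r=w\cdot\nabla\phi$, where $\phi=\psi-x\psi_x-y\psi_y$.

Choose $w\in V_4$ whose normal trace on each edge is $\alpha$ times the Legendre polynomial of degree four. This is possible because that trace has integral zero. Let $t_1,t_2,t_3$ be the unit tangents of the edges. We have $\partial_{t_j}^4\phi=-3\partial_{t_j}^4\psi$ and $\sum_j\partial_{t_j}^4=\frac98\Delta^2$. So, for a constant $c_2\ne0$ depending only on $T$,

$$
(w\cdot\nabla u_h,r)_T=\int_{\partial T}\phi\,w\cdot n=\alpha c_2\sum_j\partial_{t_j}^4\phi=-\tfrac{27}8\alpha c_2\Delta^2\psi.
$$

For $\alpha=8c_1\nu/(27c_2)$ the two contributions cancel for every $\psi$. Then (1.2) gives $\|r\|_T^2=0$, which is false. ∎

### 6.2 Divergence in the degree

Put $\zeta=x+iy$, and let $\operatorname{cap}$ denote logarithmic capacity. We use three classical facts [Ra, Ch. 5].

- A monic polynomial of degree $n$ in $\zeta$ has supremum norm at least $(\operatorname{cap}\overline T)^n$ on $T$.
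- An ellipse, possibly degenerate, has capacity equal to the mean of its semi-axes.
- A proper compact convex subset of $\overline T$ has strictly smaller capacity than $\overline T$. This follows from the strong maximum principle for the difference of the Green functions.

The next lemma shows that general polynomials of lower degree approximate $\zeta^k$ exponentially better than harmonic ones do. The role of inscribed ellipses is suggested by [BLM].

**Lemma 7.** *There are $0<\tau<\operatorname{cap}\overline T$ and complex polynomials $\omega_k\in\zeta^k+P_{k-1}$ in $(x,y)$ with $\|\omega_k\|_{\infty,T}\le(4k+1)\tau^k$.*

*Proof.* Map the sphere $\mathbb S^2$ onto $\overline T$ by assigning to $\xi$ the barycentric coordinates $\xi_j^2$. Then $\zeta=\sum_j\zeta_j\xi_j^2$, where the $\zeta_j$ are the vertices. Decompose

$$
\Big(\sum_j\zeta_j\xi_j^2\Big)^k=H(\xi)+|\xi|^2Q(\xi),
$$

with $H$ harmonic and homogeneous of degree $2k$. By uniqueness of this decomposition, $Q$ is even in each variable. So $Q$ is a polynomial of degree $k-1$ in the barycentric coordinates, and $H|_{\mathbb S^2}$ defines an element $\omega_k\in\zeta^k+P_{k-1}$.

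For $O\in SO(3)$, along the great circle $\xi=O(\cos t,\sin t,0)$ we have

$$
\zeta=a_0+a_+e^{2it}+a_-e^{-2it}.
$$

This curve is an ellipse in $\overline T$ of capacity $\max|a_\pm|$. By compactness of $SO(3)$, $\tau:=\max_O|a_+(O)|<\operatorname{cap}\overline T$.

Give the spherical harmonics of degree $2k$ the $L^2$ norm of the normalised surface measure. They form an irreducible representation of $SO(3)$ of dimension $4k+1$. Let $\ell$ be the functional that takes the coefficient of $e^{2ikt}$ on the equator. Testing with $(\xi_1+i\xi_2)^{2k}$ gives $\|\ell\|\ge1$.

The polynomial $Q$ contributes nothing at frequency $2k$, so $\ell(H\circ O)=a_+(O)^k$. Schur orthogonality gives

$$
\frac{\|\ell\|^2\|H\|_2^2}{4k+1}=\int_{SO(3)}|a_+(O)|^{2k}\,dO\le\tau^{2k}.
$$

The addition theorem gives $\|H\|_\infty\le(4k+1)^{1/2}\|H\|_2$, which finishes the proof. ∎

*Proof of Theorem 3(b).* Let $\Pi$ be the $L^2(T)$ projection onto $P_{k-2}^2$. Allowing complex coefficients, define the seminorm

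$$
m_k(f)=\min\big\{\|q\|_{\infty,T}:\ q\in P_{k-1},\ -\Delta q=\operatorname{curl}\Pi f\big\}.
$$

Constraint (1.2) says $-\Delta u_k+\nabla p_k=\Pi f$. Taking the curl gives

$$
\|\operatorname{curl}u_k\|_{\infty,T}\ge m_k(f). \tag{6.1}
$$

Let $D=\nabla^\perp-i\nabla$. Since $D\zeta^k=0$, we have $D\omega_k\in P_{k-2}^2$. If $q$ is admissible in the definition of $m_k(D\omega_k)$, then $\omega_k-q$ is harmonic. Hence $\partial_\zeta(\omega_k-q)$ is a polynomial in $\zeta$ with leading term $k\zeta^{k-1}$. The capacity bound, Markov's inequality and Lemma 7 give a constant $c_3>0$ such that, for large $k$,

$$
m_k(D\omega_k)\ge c_3k^{-1}(\operatorname{cap}\overline T)^k. \tag{6.2}
$$

Choose $\beta>1$ with $\beta^2\tau<\operatorname{cap}\overline T$. There is an open neighbourhood $\mathcal U\subset\mathbb C^2$ of $\overline T$ such that

$$
\sup_{\mathcal U}|q|\le\beta^k\|q\|_{\infty,T}\qquad\text{for all }k\text{ and all }q\in P_k.
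$$

To see this, cover $\overline T$ by the three parallelograms on which two barycentric coordinates lie in $[0,\frac12]$. On each, apply Bernstein's ellipse inequality in both coordinates.

Let $H^\infty(\mathcal U)$ be the Banach space of bounded holomorphic functions on $\mathcal U$. In it, $\omega_k$ has norm at most $(4k+1)(\beta\tau)^k$. By (6.2), the continuous seminorms $\omega\mapsto\beta^{-k}m_k(D\omega)$ are not uniformly bounded. The uniform boundedness principle gives $\omega\in H^\infty(\mathcal U)$ with

$$
\sup_k\beta^{-k}m_k(D\omega)=\infty.
$$

The real or the imaginary part of $D\omega$ has the same property. That part has the form $\nabla^\perp\omega'+\nabla p'$, with $\omega'$ and $p'$ real analytic near $\overline T$.

Solve $-\Delta\psi=\omega'$ near $\overline T$; the solution is analytic there. Take $\chi\in C_c^\infty(\Omega)$, supported where $\psi$ and $p'$ are defined and equal to one near $\overline T$. Put

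$$
u=\nabla^\perp(\chi\psi),\qquad p=\chi p'.
$$

Then $f=-\Delta u+\nabla p$ equals $\nabla^\perp\omega'+\nabla p'$ on $T$. By (6.1) and the inverse inequality $\|\operatorname{curl}u_k\|_{\infty,T}\le Ck^4\|u_k\|_T$, we conclude that $\limsup_k\|u_k\|_T^{1/k}\ge\beta>1$. ∎

For this same solution, Theorem 1(b) shows that (2.3) converges faster than any power of $1/k$, using at most $6k-3$ unknowns per triangle.
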